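# A short proof of Weir's eigenvalue correspondence for the Benilov–O'Brien–Sazonov operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weir proved that the eigenvalues of the non-self-adjoint operator $\varepsilon\partial_\theta\sin\theta\,\partial_\theta+\partial_\theta$ correspond, up to scaling, to those of a self-adjoint Sturm–Liouville operator with compact resolvent. We give a short, self-contained proof. Power series intertwine the two operators in one direction, and alternating moments intertwine them in the other. The composite is a compact self-adjoint operator, and diagonalising it gives the theorem. A comparison with a Jacobi operator then gives Weir's eigenvalue asymptotics, with a second term and a bounded remainder.

## 1. Introduction

### The theorems

Fix $0<\varepsilon\le2$ and put $\nu=1/\varepsilon\ge\frac12$. Let $H$ be the closure in $L^2(-\pi,\pi)$ of
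$$H_0f=\varepsilon(\sin\theta\,f')'+f',\qquad f\in C^2_{\rm per}[-\pi,\pi].$$
Benilov, O'Brien and Sazonov [1] introduced this operator to model a liquid film inside a rotating cylinder. On positive Fourier modes, $-iH_0$ acts by the matrix
$$(A_+v)_n=\tfrac{\varepsilon}{2}n(n-1)v_{n-1}+nv_n-\tfrac{\varepsilon}{2}n(n+1)v_{n+1},\qquad n\ge1.$$
We give $A_+$ its maximal domain in $\ell^2=\ell^2(\{1,2,\dots\})$.

On $(0,1)$ put
$$p(x)=(1-x)^{1+\nu}(1+x)^{1-\nu},\qquad w(x)=x^{-1}(1-x)^{\nu}(1+x)^{-\nu}.$$
In $\mathcal H=L^2((0,1),w\,dx)$ define
$$Lf=-w^{-1}(pf')'=-x(1-x^2)f''+2x(x+\nu)f'$$
on the domain $\mathcal D=\{f\in C^\infty[0,1]:f(0)=0\}$. Since $p(1)=0$, integration by parts gives
$$\langle Lf,g\rangle=\int_0^1pf'\,\overline{g'}\,dx\qquad(f,g\in\mathcal D).\tag{1}$$
Thus $L$ is symmetric, and $\langle Lf,f\rangle>0$ for $f\ne0$.

**Theorem 1.**

(a) *$L$ is essentially self-adjoint, and $\bar L$ has compact inverse. There is an orthonormal basis $(f_k)_{k\ge1}$ of $\mathcal H$ with $f_k\in\mathcal D$, $Lf_k=\mu_kf_k$ and $0<\mu_1<\mu_2<\dots\to\infty$. In particular, $\bar L$ has the same eigenvalues as the classical problem $-(pu')'=\mu wu$, $u\in\mathcal D$.*

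(b) *A complex number $\lambda$ is an eigenvalue of $A_+$ if and only if $2\lambda/\varepsilon$ is an eigenvalue of $\bar L$.*

(c) *$-iH$ has compact resolvent. Its spectrum consists of the eigenvalues $0$ and $\pm\lambda_k$, where $\lambda_k=\varepsilon\mu_k/2$. So it has infinitely many eigenvalues, all real, accumulating only at $\pm\infty$.*

(d) *These eigenvalues are algebraically simple, and the eigenfunctions of $H$ span a dense subspace of $L^2(-\pi,\pi)$.*

**Theorem 2.** *Let $\beta=\int_0^1(x-x^3)^{-1/2}dx$ and $\alpha=\frac14\sqrt{12\nu^2-3}$. Then*
$$\mu_n=\frac{\pi^2}{\beta^2}\,n(n+\nu)+O(1)\quad(n\to\infty),\qquad\qquad \mu_n\ge\frac{\pi^2n^2}{\beta^2}+\alpha\quad(n\ge1).$$

### Previous work

For $0<\varepsilon<2$, Theorem 1(a)–(c) is the main result of Weir [13] (Corollary 2.2, Theorems 3.2 and 4.2, and Corollaries 4.3–4.5 in the arXiv version). His proof rests on two earlier papers. Davies [8] proved compactness of the resolvent, using sharp two-sided bounds on the solutions of the three-term recurrence. Weir [12] used Davies's estimates and Frobenius theory to show that the generating function of an eigenvector of $A_+$ is an eigenfunction of $L$.

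Weir [13, Theorem 5.6] also proved
$$\pi^2n^2/\beta^2+\min V\le\mu_n\le\pi^2n^2/\beta^2+O(n^{4/3}),$$
where $V$ is the Liouville potential of $L$. We shall see that $\min V=\alpha$.

There are other routes to parts of Theorem 1. Following work of Chugunova and Pelinovsky [6], Chugunova, Karabash and Pyatkov [5] proved simplicity and completeness, and hence the existence of infinitely many eigenvalues. They used Davies's estimates and the theory of trace-class dissipative operators. Boulton, Levitin and Marletta treated more general coefficients. They proved reality of the eigenvalues by factorising an entire function [2], and discreteness of the spectrum by estimating a Green function [3]; see also [4]. All these routes analyse solutions at the singular endpoints.

Chugunova and Volkmer [7] also studied this operator. I have not had access to that paper, so I claim no priority for the two-term formula in Theorem 2 or for the integral equation in Section 4.

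### What is new

The contribution is the proof. It uses no result from the papers above, and it replaces the steps of the original argument as follows.

| Task | In [8, 12, 13] | Here |
|---|---|---|
| Compactness of $A_+^{-1}$ | Recurrence asymptotics and Green matrix estimates | An energy inequality and one explicit solution |
| Self-adjointness of $\bar L$ and smoothness of its eigenfunctions | Distributional regularity and Frobenius analysis at both endpoints | A commuting compact operator |
| Both directions of the correspondence | Recurrence asymptotics and Frobenius analysis | One adjoint identity |
| Compactness of $\bar L^{-1}$ | Estimates for a singular Green kernel | A consequence of the correspondence |
| Eigenvalue asymptotics | Form domain, form core and singular potential estimates | A bounded perturbation of a triangular operator |

The same proof gives part (d) and the endpoint $\varepsilon=2$. Part (b) is false for $\varepsilon>2$, since every $\lambda\ge0$ is then an eigenvalue of $A_+$ [8].

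Several ingredients are borrowed. The Fourier splitting and the sign symmetry $U$ are from [8], the generating function is from [12], and dissipativity was used in [5]. Commuting differential and integral operators are classical, for Heun's equation [10] and for prolate spheroidal functions [11]. A triangular action on polynomials was used in [9] for the limit $\varepsilon\to0$.

Besides elementary Hilbert space theory, we use the approximation theorems of Weierstrass and Fejér, the spectral theorem for compact self-adjoint operators, and two textbook facts:

- The spectrum of an operator with compact inverse consists of eigenvalues and has no finite accumulation point.
- A symmetric operator with an orthonormal basis of eigenvectors is essentially self-adjoint, and its closure is diagonal in that basis.

Theorem 2 also uses the min–max principle.

## 2. Proof of Theorem 1

### Step 1. The two operators have the same matrix

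For $e_n=e^{in\theta}/\sqrt{2\pi}$, direct calculation gives
$$\begin{aligned}
-2i\nu H_0e_n&=n(n+1)e_{n+1}+2\nu n\,e_n-n(n-1)e_{n-1}&&(n\in\mathbb Z),\\
Lx^n&=n(n+1)x^{n+1}+2\nu n\,x^n-n(n-1)x^{n-1}&&(n\ge1).
\end{aligned}\tag{2}$$
For $n\ge1$, both are the matrix of $M_{\max}:=2\nu A_+$. This operator is closed, because each row has finitely many nonzero entries. Let $M\subset M_{\max}$ be the closure of its restriction to finitely supported sequences.

The Fejér means of a $C^2$ periodic function converge to it in $C^2$, so trigonometric polynomials form a core for $H$. Splitting the first line of (2) into $n<0$, $n=0$ and $n>0$ gives a unitary equivalence
$$-iH\cong\tfrac\varepsilon2\big((-M)\oplus0\oplus M\big).\tag{3}$$

For $v\in\ell^2$ and $0\le x<1$, put $(Jv)(x)=\sum_{n\ge1}v_nx^n$. By (2) and termwise differentiation,
$$LJv=JM_{\max}v\quad\text{on }(0,1)\qquad(v\in\operatorname{Dom}M_{\max}),\tag{4}$$
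where $L$ is read as a differential expression. The Cauchy–Schwarz inequality, applied to the series and then to its tails, gives
$$|(Jv)(x)|\le\frac{x\,\|v\|}{\sqrt{1-x^2}},\qquad (Jv)(x)=o\big((1-x)^{-1/2}\big)\quad(x\to1).\tag{5}$$
Since $x^2w/(1-x^2)$ is integrable, $J:\ell^2\to\mathcal H$ is bounded. It is injective by uniqueness of power series. Its adjoint is the moment map
$$(J^*f)_n=\int_0^1t^nf(t)w(t)\,dt.$$
This is also injective. Indeed, $tfw\in L^1(0,1)$ for $f\in\mathcal H$, and by Weierstrass's theorem an integrable function with all moments zero vanishes.

### Step 2. The matrix has a compact inverse

Let $(Uv)_n=(-1)^nv_n$.

**Lemma.** *$M=M_{\max}$, $M^*=UMU$, and $M$ has a compact inverse.*

*Proof.* The matrix is real and tridiagonal, and its off-diagonal part is antisymmetric. Conjugation by $U$ therefore transposes it. Testing against finitely supported sequences shows that $M^*$ is the transposed matrix on its maximal domain. Hence $M^*=UM_{\max}U$.

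Suppose $M_{\max}v=0$. By (4), $u=Jv$ satisfies $(pu')'=0$ and $u(0)=0$. So $u$ is a multiple of
$$\gamma(x)=\int_0^x\frac{dt}{p(t)}=\frac1{2\nu}\left[\Big(\frac{1+x}{1-x}\Big)^{\nu}-1\right].$$
Since $\nu\ge\frac12$, (5) forces $u=0$. Thus $M_{\max}$ and $M^*$ are injective.

For finitely supported $v$, antisymmetry gives $\operatorname{Re}\langle Mv,v\rangle=2\nu\sum n|v_n|^2$. By Cauchy–Schwarz,
$$\|Mv\|\ge2\nu\Big(\sum n|v_n|^2\Big)^{1/2}\ge2\nu\|v\|.\tag{6}$$
By Fatou's lemma this holds on all of $\operatorname{Dom}M$. So $M$ is injective with closed range. The range is dense because $M^*$ is injective, so $M$ is bijective.

By (6), $M^{-1}$ maps the unit ball into the compact set $\{v:\sum n|v_n|^2\le1\}$. Finally, $M_{\max}$ is an injective extension of the surjective operator $M$, so the two are equal. ∎

### Step 3. A compact operator commutes with $L$

For $f\in\mathcal D$ and finitely supported $v$, (4) and the symmetry of $L$ give
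$$\langle Mv,J^*f\rangle=\langle LJv,f\rangle=\langle Jv,Lf\rangle=\langle v,J^*Lf\rangle.$$
Hence $J^*f\in\operatorname{Dom}M^*$. Putting $S=UJ^*$ and using the Lemma, we obtain
$$M^*J^*f=J^*Lf,\qquad\text{or equivalently}\qquad MSf=SLf\qquad(f\in\mathcal D).\tag{7}$$

Now let $T=JS=JUJ^*$. This operator is self-adjoint, and it is injective because its three factors are. Summing a geometric series gives
$$(Tf)(x)=-\int_0^1\frac{xt}{1+xt}\,f(t)\,w(t)\,dt.\tag{8}$$
The kernel is bounded in modulus by $xt$, so $T$ is Hilbert–Schmidt on $\mathcal H$. Since $tfw\in L^1$, the right side of (8) is holomorphic for $x\in\mathbb C\setminus(-\infty,-1]$. It vanishes at $x=0$, so $T\mathcal H\subset\mathcal D$. By (4) and (7),
$$LTf=JMSf=JSLf=TLf\qquad(f\in\mathcal D).\tag{9}$$

### Step 4. Diagonalisation

Since $T$ is compact, self-adjoint and injective, $\mathcal H$ is the orthogonal sum of finite-dimensional eigenspaces of $T$ with nonzero eigenvalues. Each lies in $T\mathcal H\subset\mathcal D$ and, by (9), is invariant under the symmetric operator $L$. Diagonalising $L$ on each of them gives an orthonormal basis $(f_k)_{k\ge1}$ of $\mathcal H$ with
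$$f_k\in\mathcal D,\qquad Lf_k=\mu_kf_k,\qquad Tf_k=\tau_kf_k,\qquad\tau_k\ne0.$$
So $L$ is essentially self-adjoint, and the eigenvalues of $\bar L$ are the $\mu_k$. They are positive by (1).

By (7), the nonzero vector $Sf_k$ is an eigenvector of $M$ with eigenvalue $\mu_k$. The eigenspaces of $M$ are one-dimensional, because the recurrence $Mv=\mu v$ determines $v$ from $v_1$. As $S$ is injective, the $\mu_k$ are distinct. As $M^{-1}$ is compact, they tend to infinity, and we may list them in increasing order. Hence $\bar L^{-1}$ is compact. This proves (a).

Conversely, let $Mv=\mu v$ with $\mu\in\mathbb C$ and $v\ne0$. By (7),
$$\mu\langle Jv,f_k\rangle=\langle Mv,J^*f_k\rangle=\mu_k\langle Jv,f_k\rangle\qquad\text{for all }k.$$
Since $Jv\ne0$, we have $\mu=\mu_k$ for some $k$. As $A_+=\frac\varepsilon2M$, this proves (b). Part (c) follows from (3) and the Lemma.

For (d), a solution of $(M-\mu_k)v=Sf_k$ would give
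$$0=\langle(M-\mu_k)v,J^*f_k\rangle=\langle Tf_k,f_k\rangle=\tau_k,$$
which is false. So $\mu_k$ is an algebraically simple eigenvalue of $M$. Also $S^*=JU$ is injective, so $S$ has dense range and the vectors $Sf_k$ span a dense subspace of $\ell^2$. Both properties pass to $-iH$ by (3), whose three summands have disjoint spectra. ∎

## 3. Proof of Theorem 2

Put
$$q=p/w=x(1-x^2),\qquad s(x)=\int_0^xq(t)^{-1/2}dt\in[0,\beta],\qquad\kappa=\pi/\beta.$$
We shall use the following identity twice. For smooth functions $P$, $f$ and $h>0$, with $g=hf$,
$$h^{-1}(Ph^2f')'=(Pg')'-h^{-1}(Ph')'\,g.\tag{10}$$
It follows from $h^2f'=hg'-h'g$.

### The asymptotic formula

Let $y=\sin^2(\kappa s/2)$, so that
$$q\,(dy/dx)^2=\kappa^2y(1-y).\tag{11}$$
The map $x\mapsto y$ is a smooth diffeomorphism of the *closed* interval $[0,1]$. Only the endpoints need checking. Near $x=0$, termwise integration shows that $s$ is $\sqrt x$ times a positive analytic function. Since $y$ is an entire function of $s^2$ with a simple zero at $0$, it is analytic in $x$ there, with positive derivative. Near $x=1$ the same argument applies to $\beta-s$ and $1-y=\sin^2(\kappa(\beta-s)/2)$.

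This change of variable therefore preserves $\mathcal D$, and
$$w\,dx=h^2w_0\,dy,\qquad w_0=y^{-1}(1-y)^\nu,$$
with $h$ smooth and strictly positive on $[0,1]$. Put $p_0=(1-y)^{1+\nu}$. By (11),
$$Lf=-\kappa^2(h^2w_0)^{-1}(p_0h^2f_y)_y.$$
The map $f\mapsto hf$ is unitary from $\mathcal H$ onto $L^2(w_0\,dy)$ and maps $\mathcal D$ onto $\mathcal D$. By (10), it transforms $L$ into $\kappa^2(L_0+B)$, where
$$L_0g=-w_0^{-1}(p_0g_y)_y=-y(1-y)g_{yy}+(1+\nu)y\,g_y,$$
$$B=h^{-1}\big(y(1-y)h_{yy}-(1+\nu)y\,h_y\big).$$
The function $B$ is real and bounded.

As in (1), $L_0$ is symmetric on $\mathcal D$. It acts triangularly on monomials:
$$L_0y^n=n(n+\nu)y^n-n(n-1)y^{n-1}\qquad(n\ge1).$$
So it has orthogonal polynomial eigenfunctions with the distinct eigenvalues $n(n+\nu)$, $n\ge1$, and they span all polynomials vanishing at $0$. These polynomials are dense in $L^2(w_0\,dy)$, by the moment argument of Step 1. Hence $\bar L_0$ is self-adjoint with exactly these eigenvalues, each simple. The min–max principle gives
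$$|\mu_n-\kappa^2n(n+\nu)|\le\kappa^2\|B\|_\infty\qquad(n\ge1).$$

### The lower bound

Here we use the Liouville transformation, as Weir does. No form domains are needed, because the eigenfunctions are already known to lie in $\mathcal D$.

Let $m=(pw)^{1/4}$. Then $w\,dx=m^2ds$ and $Lf=-m^{-2}(m^2f_s)_s$. For $g=mf$, (10) gives
$$mLf=-g_{ss}+Vg,\qquad V=m_{ss}/m.$$
This $V$ is Weir's potential. We have $m_s/m=-N/(4\sqrt q)$, where $N=1+4\nu x+x^2$. With primes denoting $d/dx$, it follows that
$$V=\frac{N^2+2Nq'-4qN'}{16q}=\frac{3(1-x^2)}{16x}+\Big(\nu^2-\frac14\Big)\frac{x}{1-x^2}.$$
By the arithmetic–geometric mean inequality $V\ge\alpha$, with equality at some point when $\varepsilon<2$.

For $f\in\mathcal D$, the endpoint behaviour found above shows that $g$ is $s^{3/2}(\beta-s)^{\nu+1/2}$ times a smooth function on $[0,\beta]$. So $g\in C^1[0,\beta]$ and $g$ vanishes at both ends. Integration by parts gives
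$$\langle Lf,f\rangle\ge\int_0^\beta|g_s|^2ds+\alpha\|f\|^2.$$
Choose a unit vector $f\in\operatorname{span}(f_1,\dots,f_n)$ for which $g$ is orthogonal to $\sin(j\kappa s)$ for $1\le j<n$. The left side is at most $\mu_n$. Expanding $g$ in a sine series shows that the integral is at least $\kappa^2n^2$. Hence $\mu_n\ge\kappa^2n^2+\alpha$. ∎

For the original operator, Theorem 2 gives
$$\lambda_n=\frac{\pi^2}{2\beta^2}\,(\varepsilon n^2+n)+O(1).$$

## 4. Complements

Weir's Theorems 3.2 and 4.2 contain two auxiliary statements that our proof did not need. Both follow quickly.

**The Green function.** For $f\in\mathcal D$ and $F=Lf$ we have $p(x)f'(x)=\int_x^1Fw\,dt$. Dividing by $p$ and integrating from $0$ gives
$$(\bar L^{-1}F)(x)=\int_0^1\gamma(\min(x,t))\,F(t)\,w(t)\,dt\qquad(0\le x<1).$$
The space $L\mathcal D$ is dense, since it contains every $f_k$. Also $\gamma(\min(x,\cdot))\in\mathcal H$ for each $x<1$. So the formula extends by continuity to all $F\in\mathcal H$.

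**For $\varepsilon\le1$, $C_c^\infty(0,1)$ is a core for $\bar L$.** Let $L_c$ be the restriction of $L$ to this space. Since $\|\bar Lf\|\ge\mu_1\|f\|$, the range of $\bar L_c$ is closed. If $g\in\mathcal H$ is orthogonal to it, then $(pg')'=0$ in the sense of distributions, so $g=a+b\gamma$. Integrability of $|g|^2w$ at $0$ forces $a=0$. Integrability at $1$ forces $b=0$, because $\gamma^2w$ is comparable to $(1-x)^{-\nu}$ there and $\nu\ge1$. Thus $\bar L_c$ is surjective, and it equals its injective extension $\bar L$.

**An integral equation.** The proof also makes the correspondence explicit. The identity $Tf_k=\tau_kf_k$ reads
$$\tau_kf_k(x)=-\int_0^1\frac{xt}{1+xt}\,f_k(t)\,w(t)\,dt.$$
So the Taylor coefficients of $f_k$ are proportional to its alternating moments $(-1)^n\int_0^1t^nf_kw\,dt$, $n\ge1$. Up to a constant factor, either sequence gives the Fourier coefficients of the eigenfunction of $-iH$ with eigenvalue $\lambda_k$.

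## References

1. E. S. Benilov, S. B. G. O'Brien and I. A. Sazonov, *A new type of instability: explosive disturbances in a liquid film inside a rotating horizontal cylinder*, J. Fluid Mech. 497 (2003), 201–224.
2. L. Boulton, M. Levitin and M. Marletta, *On a class of non-self-adjoint periodic eigenproblems with boundary and interior singularities*, arXiv:0801.0172.
3. L. Boulton, M. Levitin and M. Marletta, *On a class of non-self-adjoint periodic boundary value problems with discrete real spectrum*, arXiv:1004.2355.
4. L. Boulton, M. Marletta and D. Rule, *On the stability of a forward-backward heat equation*, arXiv:1110.6869.
5. M. Chugunova, I. M. Karabash and S. G. Pyatkov, *On the nature of ill-posedness of the forward-backward heat equation*, Integral Equations Operator Theory 65 (2009); arXiv:0803.2552.
6. M. Chugunova and D. Pelinovsky, *Spectrum of a non-self-adjoint operator associated with the periodic heat equation*, J. Math. Anal. Appl. 342 (2008), 970–988.
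7. M. Chugunova and H. Volkmer, *Spectral analysis of an operator arising in fluid dynamics*, Stud. Appl. Math. 123 (2009).
8. E. B. Davies, *An indefinite convection-diffusion operator*, LMS J. Comput. Math. 10 (2007), 288–306; arXiv:math/0702122.
9. E. B. Davies and J. Weir, *Convergence of eigenvalues for a highly non-self-adjoint differential operator*, arXiv:0809.0787.
10. C. G. Lambe and D. R. Ward, *Some differential equations and associated integral equations*, Quart. J. Math. 5 (1934), 81–97.
11. D. Slepian and H. O. Pollak, *Prolate spheroidal wave functions, Fourier analysis and uncertainty I*, Bell System Tech. J. 40 (1961), 43–63.
12. J. Weir, *An indefinite convection-diffusion operator with real spectrum*, Appl. Math. Lett. 22 (2009); arXiv:0711.1371.
13. J. Weir, *Correspondence of the eigenvalues of a non-self-adjoint operator to those of a self-adjoint operator*, Mathematika 56 (2010), 323–338; arXiv:0801.4959.
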